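\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{[\varepsilon]}

\title{Limits of de Rham representations of a given type}
\author{Claude}
\date{Autonomous unpublished manuscript}

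\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We prove that a de Rham representation $V$ of $G_K$ is a $p$-adic limit of de Rham representations with a prescribed inertial type and monodromy operator if and only if that type agrees with the type of $V$ on wild inertia. Nothing is assumed about $p$, $K$, the dimension, the Hodge--Tate weights or the reduction of $V$. In particular, the approximation of semi-stable representations by crystalline ones can be reversed: a crystalline representation is a limit of semi-stable representations whose monodromy has any given Jordan form. The approximations come from hypergeometric differential equations.
\end{abstract}

\section{Introduction}

Let $p$ be any prime and let $K$ be a finite extension of $\Q_p$. A de Rham representation $V$ of $G_K$, with coefficients in a finite extension $E$ of $\Q_p$, has a Weil--Deligne representation $(r,N)$. We call the isomorphism class of $(r|_{I_K},N)$ over $\overline\Q_p$ the \emph{type} of $V$. More generally, a type is any class obtained in this way from a Weil--Deligne representation. Thus $V$ is semi-stable when $r|_{I_K}$ is trivial, and crystalline when also $N=0$.

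We say that $V$ is a \emph{limit of representations of type $\tau$} if, for some finite extension $E'$ of $E$, there are de Rham representations $G_K\to\GL_d(E')$ of type $\tau$ which converge uniformly to $V$, written in some basis. A lattice in $V\otimes E'$ is then congruent, modulo any power of $p$, to a lattice in a representation of type $\tau$. In this paper we determine all pairs $(V,\tau)$ for which this happens.

\subsection{Notation}
\begin{itemize}
\item $P_K\subset I_K\subset G_K$ are the wild inertia, inertia and absolute Galois groups, and $C$ is the completion of $\overline K$.
\item $K_0$ is the maximal unramified subfield of $K$, and $q$ is the order of its residue field.
\item $\pi=\pi_K$ is a uniformizer, and $u=u_K=[\pi^\flat]\in A_{\inf}=W(\cO_{C^\flat})$.
\item $\varepsilon$ is a compatible system of primitive $p$-power roots of unity, $t=\log\eps$, and $\kappa:G_K\to\Z_p$ is defined by $g(u)=\eps^{\kappa(g)}u$.
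\item $\chi$ is the cyclotomic character. It has Hodge--Tate weight $1$.
\item $\one_m$ is the type of a crystalline representation of dimension $m$.
\item $E\subset\overline\Q_p$ is enlarged whenever needed to contain the finitely many fields and algebraic numbers fixed in an argument.
\end{itemize}

\subsection{Limits of representations of a given type}

Chitrao, Ghate and Yasuda \cite[Theorem 1.1]{CGY} write the irreducible two-dimensional semi-stable representations $V_{k,\mathcal L}$ of $G_{\Q_p}$, for $p$ odd, as limits of explicit crystalline representations. This treats one pair of types. Our main result treats all pairs.

\begin{theorem}\label{main}
Let $V$ be a de Rham representation of $G_K$ of type $\tau_V$, and let $\tau$ be a type of the same dimension. Then $V$ is a limit of representations of type $\tau$ if and only if
\[
\tau|_{P_K}\simeq\tau_V|_{P_K}.
\]
\end{theorem}

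\begin{corollary}\label{jordan}
Let $V$ be a semi-stable, possibly crystalline, representation of dimension $d$, and fix a partition of $d$. Then $V$ is a limit of semi-stable representations whose monodromy operators have Jordan blocks of these sizes.
\end{corollary}

\begin{corollary}\label{closure}
In the space of continuous homomorphisms $G_K\to\GL_d(\overline\Q_p)$, with the uniform topology, the loci of types $\tau$ and $\tau'$ have the same closure if and only if $\tau|_{P_K}\simeq\tau'|_{P_K}$.
\end{corollary}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The proof in \cite{CGY} uses the trianguline families of Colmez and Chenevier \cite{Che}. In higher dimension, Fruttidoro \cite{Fru} places non-regular trianguline representations of $G_{\Q_p}$ on the trianguline variety under restrictions on the parameters or the dimension. Such families do not contain representations of supercuspidal type, and their general classical points have $N=0$. So they do not give Theorem~\ref{main} or Corollary~\ref{jordan}.
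\item Crystalline points are Zariski dense in local deformation spaces \cite{Che,Nak,BIP}. The $p$-adic topology is much finer, as the ``only if'' part of the theorem shows. The analogous approximation problem for eigenforms was studied by Coleman and Stein \cite{CS}.
\item The weights of the approximations are in general unbounded. This cannot be avoided; see \cite{Ber04}.
\item Unlike \cite{CGY}, we do not obtain closed formulas for the sequences. We also do not describe the points of the closure in Corollary~\ref{closure} which are not de Rham.
\end{enumerate}

\subsection{Constructing the approximations}

We work with equivariant bundles on the Fargues--Fontaine curve, so that weak admissibility plays no role. Section~\ref{bundles} reduces the problem to indecomposable types, and to approximating a bundle of weight zero with control on one subspace of its fibre.

For a tame type, this bundle is given by an equation $x\,dY/dx=eY$, where $x$ is a multiple of Kisin's variable $u$ \cite{Kis}. The type is the monodromy of the equation. We deform the equation to a hypergeometric system with an apparent singularity at $x=1$. Its exponents move very little $p$-adically, but their classes modulo $\Z$ and their Jordan blocks change. This is done in Sections~\ref{hyper} and~\ref{tame}. The use of two companion matrices is modelled on Levelt's description of hypergeometric groups (see \cite{BeH}). Varying hypergeometric exponents $p$-adically goes back to Dwork \cite{Dw}.

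Every indecomposable type comes from a tame one by a tensor product and an induction. These operations produce only special Hodge filtrations. Section~\ref{wild} moves the filtration in the remaining directions. We finish the proof in Section~\ref{proof}.

\section{Limits of equivariant bundles}\label{bundles}

\subsection{Bundles}

For $s>0$ put $v_s(\sum p^i[a_i])=\inf_i(i+sv_p(a_i^\sharp))$. For a closed interval $I$, let $B_I$ be the completion of $A_{\inf}[1/pu]$ for the $v_s$ with $s\in I$. We take $I=[\frac3{2p},\frac32]$, which contains $1$ and no other power of $p$. Put $B=B_I\otimes_{\Q_p}E$. Let $B_0$ and $B_\infty$ be the analogous rings for the end points $\frac32$ and $\frac3{2p}$. We use the following standard facts \cite{FF,KL1}.
\begin{itemize}
\item $B$ is a finite product of principal ideal domains, $B/t^h=(B_\dR^+/t^h)\otimes E$, and $t$ is a unit in $B_0$ and $B_\infty$. Rational coverings of $\mathrm{Spa}\,B$ are acyclic.
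\item (Maximum principle.) The map $B\to B_0\times B_\infty$ is a closed embedding.
\item $\varphi:B_0\to B_\infty$ is an isomorphism, and $1-\varphi:B\to B_\infty$ is onto with kernel $E$.
\end{itemize}

A \emph{bundle} is a finite free $B$-module $M$ with a continuous semilinear action of $G_K$ and an equivariant $\varphi$-semilinear bijection $M\otimes B_0\to M\otimes B_\infty$. Bundles are equivalent to equivariant vector bundles on the Fargues--Fontaine curve, and to $(\varphi,\Gamma)$-modules over the Robba ring, with coefficients in $E$ \cite{FF,Ber08}. A representation $V$ gives the bundle $M(V)=B\otimes_EV$.

In a basis $\mathbf m$, a bundle is described by matrices $c_g$ and $\Phi$ with $g(\mathbf m)=\mathbf mc_g$ and $\varphi(\mathbf m)=\mathbf m\Phi$. We write $M_n\to M$ if in suitable bases these matrices converge, uniformly in $g$. We use these bases to identify the underlying modules. A limit of limits is again a limit.

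The first lemma is a form of the openness of the \'etale locus \cite{KL1}.

\begin{lemma}\label{etale}
If $M_n\to M(V)$, then $M_n\simeq M(V_n)$ for large $n$, with $V_n\to V$.
\end{lemma}
\begin{proof}
We may assume $\Phi_n\to1$. Let $s$ be a continuous linear section of $1-\varphi$. For large $n$, the map $X\mapsto s((\Phi_n-1)(1+\varphi X))$ is a contraction, and its fixed point $X_n$ tends to $0$. After the change of basis $1+X_n$ the Frobenius matrix is $1$. The cocycle is then fixed by $\varphi$, so it takes values in $\GL_d(E)$, and it converges to $V$.
\end{proof}

A $G_K$-stable lattice in $M[1/t]$ is again a bundle.

\begin{lemma}\label{jets}
Let $M_n\to M$ and let $t^hM\subset\Lambda\subset M$ be a stable lattice. Suppose that $J_n\to1$ in $\GL_d(B/t^h)$ and that $\Lambda_n=J_n\Lambda$ is stable in $M_n$. Then $\Lambda_n\to\Lambda$.
\end{lemma}
\begin{proof}
Lift the $J_n$ to matrices over $B$ tending to $1$, and apply them to a basis of $\Lambda$. The resulting matrices of $g$ and $\varphi$ converge over $B_0$ and $B_\infty$, where $t$ is a unit. Now use the maximum principle.
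\end{proof}

\subsection{De Rham bundles}\label{generic}

Let $D$ be a $(\varphi,N,\Gal(L/K))$-module with coefficients in $E$. Write
\[
D_K=(L\otimes_{L_0}D)^{\Gal(L/K)}=\bigoplus_{\sigma:K\to E}D_\sigma,
\qquad M^0(D)=(B_I[\log u]\otimes_{L_0}D)^{N=0}.
\]
The $t$-adic completion of the bundle $M^0(D)$ is $B_\dR^+\otimes_KD_K$. A filtration on $D_K$, admissible or not, defines a lattice $M(D,\Fil)\subset M^0(D)[1/t]$ with completion $\Fil^0(B_\dR\otimes_KD_K)$. This is an equivalence between filtered modules and de Rham bundles, and it takes $D_{\rm pst}(V)$ to $M(V)$ \cite{Ber08,FF}. So a de Rham bundle $M$ has a type, which depends only on $M[1/t]$.

\begin{definition}
Write $\tau\preceq\tau'$ if for every $E$ there is a finite extension $E'$ such that each bundle of type $\tau$ over $E$ is a limit of bundles of type $\tau'$ over $E'$.
\end{definition}

This relation is transitive. To check it, we need only treat generic bundles, in the following sense. A bundle of type $\tau$ with given weights is specified by a Frobenius element on its Weil--Deligne representation and a full flag in each $D_\sigma$. The Frobenius elements form a torsor under the connected group $\mathrm{Aut}(\tau)$. So these data are the points of a smooth irreducible variety $\mathcal P$, independent of the weights. The bundle depends continuously on the point, by the explicit dictionary of \cite[Proposition 4.1]{BS} and Lemma~\ref{jets}.

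Let $\mathcal Q\to\mathcal P$ be a dominant morphism. The $E$-points of a non-empty Zariski open set are dense in $\mathcal P(E)$. For a suitable open set they lift to $\mathcal Q$ over extensions of bounded degree, hence over a single finite extension of $E$. \emph{It therefore suffices to approximate the bundles coming from $\mathcal Q$.} The same applies to any other continuous parametrization by a smooth irreducible variety.

\subsection{Direct sums}

The next argument deforms extension classes, as is done for trianguline families in \cite{Che,Fru}.

\begin{proposition}\label{sum}
If $\tau_1\preceq\tau_1'$ and $\tau_2\preceq\tau_2'$, then $\tau_1\oplus\tau_2\preceq\tau_1'\oplus\tau_2'$.
\end{proposition}
\begin{proof}
Consider the block diagonal Frobenius elements on $\tau_1\oplus\tau_2$ for which no ratio of eigenvalues of the two blocks lies in $\{1,q^{\pm1}\}$. Their conjugates under $\mathrm{Aut}(\tau_1\oplus\tau_2)$ are Zariski dense, because $1-\mathrm{Ad}(\mathrm{Frob})$ is bijective on the off-diagonal part of $\mathrm{End}(\tau_1\oplus\tau_2)$. So it is enough to approximate an extension
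\[
0\to M_1\to M\to M_2\to0
\]
with $M_i$ of type $\tau_i$ and with no non-zero morphism $M_1\to M_2(\chi)$.

Choose $M_{i,n}\to M_i$ of type $\tau_i'$. Twisting $M_{1,n}$ by $\chi^{(p-1)p^{j_n}}$, with $j_n\to\infty$, changes neither its type nor the limit. Take $j_n$ so large that $W_n=M_{2,n}^\vee\otimes M_{1,n}$ has positive weights, and that the valuations of the Frobenius eigenvalues of the two bundles differ by more than $v_p(q)$. Any extension of $M_{2,n}$ by $M_{1,n}$ is then de Rham, since $H^1(G_K,t^wB_\dR^+)=0$ for $w>0$. Its Weil--Deligne representation splits, so it has type $\tau_1'\oplus\tau_2'$.

Put $W=M_2^\vee\otimes M_1$. Let $(C^\bullet,d)$ be the total complex of
\[
1-\varphi:C^\bullet(G_K,W)\to C^\bullet(G_K,W\otimes B_\infty),
\]
formed with continuous cochains. It is a complex of Banach spaces, and $M$ is given by a cocycle $\xi\in C^1$. Its cohomology is that of the Herr complex of $W$ \cite[\S5.7]{KL2}. Thus $H^3=0$, and $H^2$ is dual to $H^0(W^\vee(\chi))=0$ by \cite[Theorem 0.2]{Liu}. By the open mapping theorem there is a constant $c$ such that each $y\in C^2$ admits an $x\in C^1$ with $|x|\le c|y|$ and $|y-dx|\le c|dy|$.

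The complex of $W_n$ has the same terms, and its differential $d_n$ tends to $d$ in norm. If $d_ny=0$, the element $x$ above satisfies $|y-d_nx|\le c|d_n-d|\,|y|$. For large $n$, iteration gives $y=d_nx'$ with $|x'|\le c|y|$. Taking $y=d_n\xi$, we obtain $d_n$-cocycles tending to $\xi$. The corresponding extensions tend to $M$.
\end{proof}

\subsection{Changing the filtration}

Fix $D$, an embedding $\sigma$, and a decomposition $D_\sigma=D'\oplus D''$. Let $\Pi$ be the projector of $D_K$ onto $D''$ which kills $D'$ and the other $D_{\sigma'}$.

\begin{definition}
The decomposition is \emph{attained by} $\tau'$ if there are bundles $M_n\to M^0(D)$ of type $\tau'$, and positive integers $k_n\to0$ in $\Z_p$, such that:
\begin{itemize}
\item the Hodge--Tate weights of $M_n$ lie in $\{0,k_n\}$;
\item the projector of $M_n/t$ onto its part of weight $k_n$ tends to $1\otimes\Pi$ on $C\otimes_KD_K$.
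\end{itemize}
\end{definition}

\begin{proposition}\label{modify}
Suppose the decomposition is attained by $\tau'$. If a filtration on $D_K$ is stable under $\Pi$, then $M(D,\Fil)$ is a limit of bundles of type $\tau'$ over $E$. This applies whenever the filtration on $D_\sigma$ is refined by a flag containing $D'$.
\end{proposition}
\begin{proof}
Put $M=M^0(D)$. Multiplying by a power of $t$, we may assume $t^hM\subset M(D,\Fil)\subset M$. Let $\psi_n$ be the $k_n$-th power of the pro-$p$ part of $\chi$, so that $\psi_n\to1$. Let $Z_n'$ and $Z_n''$ be the subspaces of $M_n/t^h$ on which $G_K$ acts trivially and by $\psi_n$, respectively. For large $n$ we have $k_n\ge h$. By Tate's computation of $H^i(G_K,C(w))$, these spaces then have the dimensions of $\ker\Pi$ and $D''$.

We have $H^0(G_K,M/t^h)=D_K$, and $H^1(G_K,M/t^h)$ is finite-dimensional. Hence the coboundary map has closed image, and
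\[
\mathrm{dist}(y,D_K)\le c\,\sup_g|gy-y|\qquad(y\in M/t^h).
\]
So every $y$ in $Z_n'$ or $Z_n''$ is within $o(1)|y|$ of $D_K$. Project these two spaces continuously to $D_K$. By reduction modulo $t$, any limit points of their images in the Grassmannians lie in $\ker\Pi$ and $D''$. By dimension they equal these spaces. Thus every vector of $\ker\Pi$, resp.\ $D''$, is a limit of vectors of $Z_n'$, resp.\ $Z_n''$. All of this respects the decomposition by embeddings of $K$.

Choose bases of the $D_{\sigma'}$ adapted to both $\Pi$ and the filtration, and approximate them in this way. This defines $J_n\to1$ in $\GL_d(B/t^h)$. The lattice $J_nM(D,\Fil)$ is generated modulo $t^h$ by powers of $t$ times eigenvectors of $G_K$. So it is stable in $M_n$, and it has type $\tau'$. Apply Lemma~\ref{jets}.
\end{proof}

\section{Hypergeometric systems}\label{hyper}

\subsection{Explicit solutions}

Let $\cV$ be the space of polynomials in $X$ of degree less than $m$, and let $F$ be the hyperplane of those of degree less than $m-1$. For $f$ monic of degree $m$, let $e_f$ be multiplication by $X$ modulo $f$ on $\cV$. Given two such polynomials $f_0,f_\infty$, put $e_0=e_{f_0}$, $e_\infty=e_{f_\infty}$ and $A=e_\infty-e_0$. Note that $A$ kills $F$. With $\partial=x\,d/dx$, consider
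\begin{equation}\label{system}
\partial Y=\Big(e_0+\frac{x}{x-1}A\Big)Y,\qquad\text{that is,}\qquad(\partial-e_0)Y=x(\partial-e_\infty)Y .
\end{equation}

\begin{lemma}\label{solutions}
Let $f_0=\prod_j(X-a_j)^{\nu_j}$ and $f_\infty=\prod_j(X-b_j)^{\nu_j}$ have rational roots. Suppose each $a_j-b_j$ is a positive integer, and the sets $\{b_j,b_j+1,\dots,a_j\}$ are disjoint. Then \eqref{system} has fundamental matrices $H_0x^{e_0}$ and $H_\infty x^{e_\infty}$ with
\[
H_0,H_\infty\in\GL_m(\Q[x^{\pm1},(1-x)^{-1}]),\qquad H_0(0)=H_\infty(\infty)=1.
\]
It also has a fundamental matrix $H_1(1-x)^A$, where $H_1$ is a power series in $1-x$ with constant term $1$.
\end{lemma}
\begin{proof}
Put
\[
c(s)=\prod_j\prod_{i=1}^{a_j-b_j-1}(s-b_j-i)^{\nu_j},\qquad
P_s=c(s)\,\frac{f_0(X)f_\infty(s)-f_\infty(X)f_0(s)}{X-s}\in\cV .
\]
Then $f_0(s)c(s)=f_\infty(s-1)c(s-1)$, and
\begin{equation}\label{bezout}
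(s-e_0)P_s=f_0(s)c(s)(f_\infty-f_0),\qquad(s-e_\infty)P_s=f_\infty(s)c(s)(f_\infty-f_0).
\end{equation}
Hence $Y_s=\sum_{i\ge0}P_{s+i}x^{s+i}$ satisfies
\[
(\partial-e_0)Y_s-x(\partial-e_\infty)Y_s=f_0(s)c(s)(f_\infty-f_0)x^s .
\]
So the first $\nu_j$ Taylor coefficients of $Y_s$ at $s=a_j$ solve \eqref{system}. Since $P_s$ is polynomial in $s$, the function $x^{-s}Y_s$ is rational in $x$, with its only pole at $1$.

These $m$ solutions form a matrix $R(x)x^J$, where $J$ has a Jordan block of size $\nu_j$ for each $a_j$. Disjointness gives $P_{a_j}\ne0$. By \eqref{bezout}, the columns of $R(0)$ are therefore a Jordan basis for $e_0$. We take $H_0=R(x)R(0)^{-1}$. Its determinant is $(1-x)^{\operatorname{tr}A}$.

The expansion of $Y_s$ at infinity is $-\sum_{i\ge1}P_{s-i}x^{s-i}$. The terms with $i<a_j-b_j$ vanish to order $\nu_j$ at $s=a_j$, and $P_{b_j}\ne0$. The same argument now gives $H_\infty$.

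Finally, $A$ has rank one and its trace $\sum\nu_j(b_j-a_j)$ is a negative integer. So it is diagonalizable with integer eigenvalues. The normal form at the simple pole $x=1$ is then $H_1(1-x)^A(1-x)^{N'}$ with $N'$ nilpotent. As $H_0x^{e_0}$ is meromorphic at $1$, we have $N'=0$.
\end{proof}

\subsection{An estimate for small divisors}

\begin{lemma}\label{small}
Let $e\in M_m(\Z_{(p)})$ have rational eigenvalues, no two of which differ by a non-zero integer. Let $e_n\in M_m(\Z_{(p)})$ have entries of height $p^{O(n)}$ and rational eigenvalues. Suppose that $e_n$ and its eigenvalues are congruent modulo $p^n$ to $e$ and its eigenvalues. Let $R_n\in zM_m(E[[z]])$ have norm $O(p^{-n})$ on each closed disc of radius less than $1$. If
\[
z\,dY/dz=(e_n+R_n)Y
\]
has a formal solution $H_nz^{e_n}$ with $H_n(0)=1$, then $H_n$ can be chosen to tend to $1$ on each such disc. This choice differs from the given one by an element of $\GL_m(E[z])$ on the right.
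\end{lemma}
\begin{proof}
The coefficients satisfy
\[
(i-\operatorname{ad}e_n)H_{n,i}=\sum_{l\ge1}R_{n,l}H_{n,i-l}.
\]
If $T\in\ker(i-\operatorname{ad}e_n)$ with $i\geq1$, we may multiply $H_n$ on the right by the unipotent matrix $1+Tz^i$. So at each step we may take any solution $H_{n,i}$, and we take one of least norm. Its norm is at most $\delta_i\ge1$ times that of the right side. By Cramer's rule we can take $\delta_i=\prod_\alpha|i-\alpha|_p^{-1}$, where $\alpha$ runs over the eigenvalues of $\operatorname{ad}e_n$, unless $i$ is one of them. In those at most $m^2$ cases, a maximal non-zero minor gives $\delta_i=p^{O(n)}$.

Put $w=\lfloor n/2m^2\rfloor$. Call $i$ bad if $i\equiv\alpha\bmod p^w$ for some $\alpha$. For the other $i$ we have $\delta_i\le p^{n/2}$. A bad $i$ is congruent modulo $p^w$, but not equal, to an eigenvalue of $\operatorname{ad}e$. Hence $i\ge c\,p^w$ for a constant $c>0$. Counting the $i\le j$ with $i\equiv\alpha\bmod p^l$, for each $l\ge w$, gives
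\[
\sum_{i\le j,\ i\text{ bad}}\log_p\delta_i=O(njp^{-w}+n+\log j).
\]
The sum is empty for $j<cp^w$. So it is at most $\eta_nj$ for all $j$, where $\eta_n\to0$. For $r<1$ and large $n$, induction now gives $|H_{n,j}|r^j\le c_r\,p^{-n/2}p^{\eta_nj}$ for $j\ge1$. Thus $H_n\to1$ on every disc of radius less than $r$.
\end{proof}

\section{Tame types}\label{tame}

\subsection{The bundles $M(e,\Phi)$}

Fix $\sigma:K\to E$. It is convenient to use the ring $B'=B_{[3/(2q),\,3/2]}\otimes_{K_0,\sigma}E$ and the $q$-Frobenius $\varphi_q$. A cocycle over $B'$ with a compatible matrix for $\varphi_q$ defines a bundle: cut the interval into the pieces $p^{-j}I$, and move them by $\varphi^{-j}$ to the factors of $B$. This construction is continuous.

Put $x=u/\sigma(\pi)\in B'$. Then $|x|<1$ at the end point $\frac32$ and $|x|>1$ at the other end point. The element $1-x$ cuts out the part of the divisor $t=0$ belonging to $\sigma$.

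Let $e$ be an endomorphism of $\cV$ with eigenvalues in $\Z_{(p)}$. Let $\cF(e)$ be the set of $\Phi\in\GL_m(E[x^{\pm1}])$ with $\partial\Phi=e\Phi-q\Phi e$. It is a Zariski open subset of a vector space. For $\Phi\in\cF(e)$, the matrices
\[
c_g=\eps^{-\kappa(g)e}\quad\text{and}\quad\Phi
\]
define a bundle $M(e,\Phi)$ with basis $\mathbf m$. The function $a\mapsto\eps^a$ is analytic on the cosets of $p^l\Z_p$ for large $l$. So $c_g$ depends continuously on $e$, uniformly in $g$.

Write $e=e_{\rm ss}+e_{\rm nil}$ and $u^e=u^{e_{\rm ss}}\exp(e_{\rm nil}\log u)$, with fractional powers defined by Teichm\"uller lifts. On the basis $\mathbf mu^e$:
\begin{itemize}
\item $g$ acts on the part of exponent $a$ by the root of unity $g(\pi^a)/\pi^a$;
\item $N$ acts by a non-zero multiple of $e_{\rm nil}$;
\item $\varphi_q$ acts by the value of $\Phi$ at $u=1$.
\end{itemize}
So $M(e,\Phi)=M^0(D)$ for a tame module $D$. Its type is given by the Jordan form of $e$, with the eigenvalues read modulo $\Z$.

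Every $D$ of this type arises in this way. Indeed, take $L=L_0K(\pi^{1/b})$ with $p\nmid b$. The invariants of $\Gal(L/K(\pi^{1/b}))$ in the $\sigma$-part of $D$ form an $E$-vector space. It is graded by $\Z_{(p)}/\Z$ through inertia, and we may identify it, with its operator $N$, with $\cV$. The map $\varphi_q$ multiplies degrees by $q$ and satisfies $N\varphi_q=q\varphi_qN$. So it is the value at $u=1$ of some $\Phi\in\cF(e)$.

The Galois module $M(e,\Phi)$, and hence $D_K$, does not depend on $\Phi$. An element $\zeta$ of the centralizer $Z(e)\subset\GL(\cV)$ gives an isomorphism $M(e,\Phi)\simeq M(e,\zeta\Phi\zeta^{-1})$.

For each embedding $\sigma'$ of $K$, let $\cD_{\sigma'}$ be the ``disc'' $|1-u/\sigma'(\pi)|<1$ in the part of $\mathrm{Spa}\,B$ belonging to $\sigma'|_{K_0}$. These discs are $G_K$-stable. Two of them are equal if the embeddings agree on the maximal tame subextension of $K/\Q_p$, and are disjoint otherwise. In terms of $B'$, each disc has the form $|z|<1$ with $z=1-x/x_1$ and $x_1\in E^\times$. We take $x_1=1$ for $\cD_\sigma$; the other discs do not meet $x=1$. On each disc,
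\[
\beta=\mathbf m(1-z)^e
\]
is a $G_K$-invariant basis of $M(e,\Phi)$.

\subsection{Two families of hypergeometric bundles}

Call a tame type \emph{indecomposable} if it comes from an indecomposable Frobenius semisimple Weil--Deligne representation. Such a type is given by $e_f$, where
\begin{equation}\label{f}
f=\prod_{j\in\Z/l}(X-\alpha_j)^\nu,\qquad m=l\nu,
\end{equation}
the $\alpha_j\in\Z_{(p)}$ are distinct modulo $\Z$, and $\mu_j=\alpha_{j+1}-q\alpha_j\in\Z$. We choose $\alpha_j\in[-3,-2)$. Then $q\alpha_i<\alpha_j$ for all $i,j$, and in particular $\mu_j>0$.

\begin{proposition}\label{families}
Let $\tau$ be an indecomposable tame type of dimension $m$. Let $(\tau_1,\tau_2)$ be $(\tau,\one_m)$ or $(\one_m,\tau)$. There are a matrix $e$ of type $\tau_1$, a subvariety $\cS\subset\cF(e)$, a projector $\Pi$ of $\cV$ with kernel $F$, and positive integers $k_n=O(p^n)$ divisible by $p^n$, for infinitely many $n$, with the following properties.
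\begin{enumerate}
\item The map $Z(e)\times\cS\to\cF(e)\times\mathbb P(\cV^\vee)$, $(\zeta,\Phi)\mapsto(\zeta\Phi\zeta^{-1},\zeta F)$, is dominant.
\item For $\Phi\in\cS(E)$ there are bundles $M_n\to M(e,\Phi)$ of type $\tau_2$, whose weights are zero at all embeddings other than $\sigma$.
\item On each disc, $M_n$ has a basis $\beta_n$ which tends to $\beta$ on closed subdiscs. On $\cD_\sigma$ the sections $\beta_nz^{-k_n\Pi}$ are invariant. On the other discs $\beta_n$ is invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
We first choose, in each case, systems \eqref{system} with $e_0,e_\infty\equiv e\bmod p^n$, and Laurent polynomial matrices $\Phi_n\to\Phi$ with
\begin{equation}\label{glue}
\partial\Phi_n=e_\infty\Phi_n-q\Phi_ne_0 .
\end{equation}
We put $k_n=-\operatorname{tr}A$. The dependence of $e_0,e_\infty,A$ on $n$ is left out of the notation.

\medskip\noindent\emph{The case $(\tau,\one_m)$.} Take $e=e_f$ and $\cS=\cF(e)$. The coefficient of $X^{m-1}$ generates the dual of $E[X]/f$ as a module. So the $Z(e)$-orbit of $F$ is open, which proves (1).

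For $j\in\Z/l$ and $1\le i\le\nu$, choose integers $a_{j,i}\equiv\alpha_j\bmod p^n$, and put $b_{j,i}=qa_{j,i}+\mu_j$. Then $b_{j,i}\equiv\alpha_{j+1}\bmod p^n$. Number the pairs $(j,i)$ by $s=1,\dots,m$, and take $a_s$ within $2p^n$ of $-(10q)^sp^n$. For large $n$ we have $a_{s+1}<b_s<a_s$. So Lemma~\ref{solutions} applies to $f_0=\prod(X-a_s)$ and $f_\infty=\prod(X-b_s)$. The matrix $e_0$ has distinct integer eigenvalues, so it has type $\one_m$. We have $k_n=(1-q)\sum(a_{j,i}-\alpha_j)$. Moving one $a_s$ by $p^n$ if necessary, we arrange that $v_p(k_n)=n$.

Any $\Phi\in\cF(e)$ is a sum of maps
\[
E[X]/(X-\alpha_j)^\nu\to E[X]/(X-\alpha_{j+1})^\nu,\qquad P\mapsto g_j(X)\,P\Big(\frac{X-\mu_j}{q}\Big),
\]
multiplied by $x^{\mu_j}$, for some polynomials $g_j$. The same formula defines a map $E[X]/\prod_i(X-a_{j,i})\to E[X]/\prod_i(X-b_{j,i})$. The Chinese remainder decompositions for $f_0$ and $f_\infty$ converge to the one for $f$. So we obtain $\Phi_n\to\Phi$ satisfying \eqref{glue}.

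\medskip\noindent\emph{The case $(\one_m,\tau)$.} Take $e=0$, and put $f^*=\prod(X-q\alpha_j)^\nu$. Use those $n$ for which $p^n\alpha_j\equiv\alpha_j\bmod\Z$ for all $j$. Put $e_0=p^ne_f$ and $e_\infty=p^ne_{f^*}$. Then $e_0$ has type $\tau$. After rescaling $X$, this is the system of Lemma~\ref{solutions} with $a_j=p^n\alpha_j$ and $b_j=p^nq\alpha_{j-1}$. Let $\cS$ consist of the maps
\[
\Phi_g:P\mapsto g(X)P(X/q)\bmod f^*,\qquad g\in(E[X]/f^*)^\times .
\]
Then \eqref{glue} holds with $\Phi_n=\Phi_g$.

We prove (1), working over $\overline\Q_p$. Pairs $(\Phi,F')$ in which the hyperplane $F'$ contains no eigenvector of $\Phi$ are classified up to conjugacy by the characteristic polynomial of $\Phi$. So the following two facts suffice.
\begin{itemize}
\item \emph{The map from $g\in\overline\Q_p[X]/f^*$ to the characteristic polynomial of $\Phi_g$ is onto.} It is a weighted homogeneous map between affine spaces of dimension $m$. It is therefore enough to see that $\Phi_g$ is not nilpotent for $g\ne0$. Put $h=\gcd(g,f^*)$. The non-zero space of multiples $hR\in\cV$ is stable under $\Phi_g$. If $\Phi_g(hR)=0$, then $f^*/h$ divides $h(X/q)R(X/q)$. Now $h(X/q)$ is prime to $f^*$, since $q\alpha_i\ne\alpha_j$. Comparing degrees gives $R=0$.
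\item \emph{For generic $g$, the hyperplane $F$ contains no eigenvector of $\Phi_g$.} Suppose $g$ is a unit and $\Phi_gP=\lambda P$ with $0\ne P\in F$. Then $h=\gcd(P(X/q),f^*)$ divides $P$. For given $h$, the line through $P$ depends on at most $m-2-\deg h$ parameters. This line and $\lambda$ determine $g$ modulo $f^*/h$. So such $g$ form a set of dimension at most $m-1$.
\end{itemize}

\medskip\noindent\emph{Construction of $M_n$.} In both cases the $-A/k_n$ are bounded projectors with kernel $F$. Pass to a subsequence on which they converge, and let $\Pi$ be the limit.

Apply Lemma~\ref{small} with $z=x$ and with $z=1/x$. It lets us choose the matrices $H_0,H_\infty$ of Lemma~\ref{solutions}, now over $E$, so that $H_0\to1$ at the end point where $|x|<1$, and $H_\infty\to1$ at the other. The rational matrix $T=H_0^{-1}H_\infty$ satisfies $\partial T=e_0T-Te_\infty$. So it lies in $\GL_m(E[x^{\pm1}])$, and we may define
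\begin{equation}\label{cocycle}
c_g=H_0\,\eps^{-\kappa(g)e_0}g(H_0)^{-1}=H_\infty\,\eps^{-\kappa(g)e_\infty}g(H_\infty)^{-1}.
\end{equation}
On each disc we have $c_g=Yg(Y)^{-1}$ for $Y=H_0(1-z)^{e_0}$, and hence for every meromorphic fundamental matrix $Y$ of \eqref{system} there. Taking $Y=H_1(1-x)^A$ shows that $c_g$ has no pole at $x=1$, since $g(1-x)/(1-x)$ is a unit.

Let $M_n$ be the bundle with cocycle \eqref{cocycle} and Frobenius matrix $H_\infty\Phi_n\varphi_q(H_0)^{-1}$. Away from $x=1$, the change of basis $H_0$ identifies it with $M(e_0,T\Phi_n)$. So it has type $\tau_2$, and weights zero away from $\sigma$. The two expressions in \eqref{cocycle} show that $c_g\to\eps^{-\kappa(g)e}$ at the two end points. By the maximum principle, $M_n\to M(e,\Phi)$. This proves (2).

For (3), substitute $Y=(1-z)^eY'$ in \eqref{system}. On $\cD_\sigma$ we get $z\,dY'/dz=(A+R_n)Y'$. On the other discs we get $z\,dY'/dz=R_nY'$. In both cases $R_n$ is as in Lemma~\ref{small}, and the residues tend to $0$. That lemma gives solutions $H_nz^A$, resp.\ $H_n$, with $H_n\to1$. Take $\beta_n=\mathbf m(1-z)^eH_n$. On $\cD_\sigma$, multiply it further by a constant matrix, tending to $1$, which conjugates $\Pi$ to $-A/k_n$.
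\end{proof}

\section{Wild types}\label{wild}

Let $\vartheta$ be an irreducible smooth representation of $P_K$. Its stabilizer in $G_K$ is $G_{K'}$ for a finite tame extension $K'/K$, and $\vartheta$ extends to a representation $\rho$ of $G_{K'}$ with finite image. The functor
\[
\cI(W)=\mathrm{Ind}_{K'}^K(\rho\otimes W)
\]
is an equivalence from the tame Weil--Deligne representations of $K'$ to those of $K$ which restrict on $P_K$ to sums of conjugates of $\vartheta$. Its inverse is $\Hom_{P_K}(\rho,-)$. See \cite[\S1]{BuH}. We also write $\cI$ for the corresponding operations on types and on bundles. The operation on bundles preserves limits.

In this section we apply Proposition~\ref{families} \emph{over $K'$}, with an embedding $\sigma:K'\to E$. Put $\sigma_0=\sigma|_K$ and $\ell=\Pi\cV$. Fix $\Phi\in\cS(E)$ and write
\[
\mathbb M_n=\cI(M_n)\longrightarrow\mathbb M=\cI(M(e,\Phi))=M^0(D).
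\]

\subsection{The bundles near $t=0$}

Choose a finite Galois extension $L/K$, containing $K'$, such that $G_L$ acts trivially on $\rho$. Let $L^t$ be its maximal tame subextension, and put $\Delta=\Gal(L/L^t)$. For an embedding $\lambda$ of $L$ above $\sigma_0$, let $\Omega_\lambda$ be the domain $|1-u_L/\lambda(\pi_L)|\le r$ in the part of $\mathrm{Spa}\,B$ belonging to $\lambda|_{L_0}$.

The Teichm\"uller lift of a unit of $\cO_{C^\flat}$ differs from that of its residue by an element of norm less than $1$. Apply this to $g(\pi_L^\flat)/\pi_L^\flat$ and to $\pi_{K'}^\flat/(\pi_L^\flat)^{e(L/K')}$. For $r\in p^\Q$ less than $1$ and close enough to $1$, we find:
\begin{itemize}
\item $g\,\Omega_\lambda=\Omega_{\lambda g^{-1}}$ for $g\in G_K$, and $\Omega_\lambda\subset\cD_{\lambda|K'}$;
\item $\Omega_\lambda=\Omega_{\lambda'}$ if $\lambda'\in\lambda\Delta$, and the two are disjoint otherwise.
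\end{itemize}

Extend $\sigma$ to $L$, and put $\Omega=\Omega_\sigma$, with ring of functions $\cO$. Its stabilizer is $G_{L^t}$. The $\sigma_0$-part of the divisor $t=0$ meets $\Omega$ in the zero locus of $z=1-u_{K'}/\sigma(\pi_{K'})$, and
\[
\cO/z^k=(B_\dR^+/t^k)\otimes_{L^t,\sigma}E .
\]

As $K'/K$ is tame, distinct embeddings of $K'$ above $\sigma_0$ have distinct discs. So Proposition~\ref{families}(3) gives $G_{L^t}$-equivariant identifications
\begin{equation}\label{local}
\mathbb M_n|_\Omega=(\cO\otimes U)\oplus(z^{k_n}\cO\otimes U'),\qquad\mathbb M|_\Omega=\cO\otimes(U\oplus U').
\end{equation}
Here $U$ and $U'$ are the representations of $\Delta$ given by
\[
U'=\rho\otimes\ell,\qquad U=(\rho\otimes F)\oplus\bigoplus_{1\ne g\in G_K/G_{K'}}\rho^g\otimes\cV .
\]
The basis $(1,z^{k_n})$ of the first module in \eqref{local} tends to the constant basis of the second.

For a representation $W$ of $\Delta$, put $W_*=(L\otimes_{L^t,\sigma}W)^\Delta$. Then $D_{\sigma_0}=U_*\oplus U'_*$. Let $\cH=\Hom(U,U')$, and let $\cH_1$ be the $\Delta$-stable complement of $\cH^\Delta$. Schur's lemma gives $\cH^\Delta=\Hom(F,\ell)$. Hence
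\begin{equation}\label{tangent}
\Hom(U_*,U'_*)=\cH_*=\Hom(F,\ell)\oplus\cX,\qquad\text{where }\cX=(\cH_1)_* .
\end{equation}
An element $X\in\cX$ has components $X_\lambda\in\cH$, for $\lambda\in\sigma\Delta$. Their sum lies in $\cH_1^\Delta$, so
\begin{equation}\label{trace}
\textstyle\sum_\lambda X_\lambda=0 .
\end{equation}

\subsection{Moving the filtration}

Let $\partial\Omega\subset\Omega$ be the locus where the defining inequality is an equality.

\begin{lemma}\label{primitive}
Let $X\in\cX$. There are $G_n\in\cO\otimes\cH$ and $c_n\in\cH_*$ with $G_n\equiv c_n\bmod z^{k_n}$, such that
\[
G_n/z^{k_n}\to0\ \text{ on }\partial\Omega,\qquad(c_n-G_n)/z^{k_n}\to X\ \text{ modulo }z .
\]
\end{lemma}
\begin{proof}
Write $k=k_n$, $y=u_L/\sigma(\pi_L)$ and $y_\lambda=\lambda(\pi_L)/\sigma(\pi_L)$. Put $Q=\prod(1-y/y_\lambda)$, over the $\lambda$ which agree with $\sigma$ on $K'L_0$. Up to constants, $z$ and $Q$ both come from generators of the kernel of $A_{\inf}\otimes_{\cO_{L_0}}\cO_{K'L_0}\to\cO_C$. Both are congruent to $1$ modulo $W(\mathfrak m_{C^\flat})[1/p]$. Hence $z/Q-1$ has norm less than $1$. The same holds for $g(z)/z-1$ with $g\in G_{L^t}$. Therefore
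\begin{equation}\label{units}
(z/Q)^{k}\to1,\qquad(g(z)/z)^{k}\to1 .
\end{equation}

Define a polynomial $G\in\cH[y]$ by $G(1)=0$ and
\[
\frac{dG}{dy}=-k\,Q^{k}\sum_{\lambda\in\sigma\Delta}\frac{X_\lambda}{y-y_\lambda}.
\]
Near $y_\lambda$ we have $G(y_\lambda)-G=Q^k(X_\lambda+O(y-y_\lambda))$. Let $c$ be the element $(G(y_\lambda))_{\lambda\in\sigma\Delta}$ of $L\otimes_{L^t}\cH$. Then $G\equiv c\bmod z^k$, and by \eqref{units}, $(c-G)/z^k\to X$ modulo $z$.

Next put $v=y-1$ and $h=|\Delta|$. The roots of $Q$ with $|v|<1$ are the $y_\lambda$ with $\lambda\in\sigma\Delta$. On a thin closed annulus around $|v|=r$, we therefore have $Q=\gamma v^h(1+w)$, with $\gamma$ constant and $|w|<1$. On this annulus the Laurent series
\[
\sum_jR_{n,j}v^j=-(1+w)^{k}\,v\sum_\lambda\frac{X_\lambda}{y-y_\lambda}
\]
converge as $n\to\infty$. By \eqref{trace}, the limit has constant term $0$. Integrating term by term gives
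\[
G=\gamma^kv^{hk}\sum_{j>-hk}\frac{k}{hk+j}\,R_{n,j}v^j .
\]
We estimate the terms of this sum on $|v|=r$.
\begin{itemize}
\item The term $j=0$ is $R_{n,0}/h$, which tends to $0$.
\item If $0<|j|<p^{n/2}$, then $|k/(hk+j)|_p\le p^{-n/2}$.
\item If $|j|\ge p^{n/2}$, then $|k/(hk+j)|_p\le hk+|j|=O(j^2)$. On the other hand $|R_{n,j}|r^j$ decays exponentially in $|j|$, uniformly in $n$.
\end{itemize}
Thus $G/Q^k\to0$ on $\partial\Omega$, and so does $G/z^k$.

Finally, choose lifts to $G_{L^t}$ of the elements of $\Delta$. Let $G_n$ and $c_n$ be the averages of the translates of $G$ and $c$ by these lifts. Then $c_n\in\cH_*$. Both limits are preserved, by \eqref{units} and the invariance of $X$.
\end{proof}

\begin{proposition}\label{unsplit}
For every $X\in\cX$, the decomposition $D_{\sigma_0}=(1+X)U_*\oplus U'_*$ is attained by $\cI(\tau_2)$.
\end{proposition}
\begin{proof}
On $\Omega$, replace $\mathbb M_n$ by $(1+G_n)\mathbb M_n$, using \eqref{local}. This changes the lattice only along $z=0$. There the new completion is the image of the old one under $1+c_n$, which commutes with $G_{L^t}$. So we may transport the change to the translates of $\Omega$. We obtain a $G_K$-stable lattice $\mathbb M_n'\subset\mathbb M_n[1/t]$, of type $\cI(\tau_2)$ and with weights in $\{0,k_n\}$.

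Give $\mathbb M_n'|_\Omega$ the basis $(1+G_n)(1,z^{k_n})$. In this basis, the part of $\mathbb M_n'/z$ of weight $k_n$ is spanned by $U'$. The part of weight $0$ is the graph of $(c_n-G_n)/z^{k_n}$, which tends to the graph of $X$. The new basis differs from the old one by $1+G_n/z^{k_n}$, which tends to $1$ on $\partial\Omega$.

It remains to find global bases. Let $\Omega^+$ be the union of the $\Omega_\lambda$, and let $\Omega^-$ be the complementary domain, defined by the reverse inequalities. Let $\mathbf m_n$ be the given basis of $\mathbb M_n$. By the last paragraph, $\mathbb M_n'|_{\Omega^+}$ has a basis $\mathbf m_nT_n$ with $T_n\to1$ on $\Omega^+\cap\Omega^-$. In this basis the projectors have the required limit.

By acyclicity, $\cO(\Omega^+)\oplus\cO(\Omega^-)\to\cO(\Omega^+\cap\Omega^-)$ is onto, and hence open. Successive approximation (Cartan's lemma) gives $T_n=T_n^-T_n^+$ with $T_n^\pm\to1$ on $\Omega^\pm$. Then
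\[
\mathbf m_nT_n(T_n^+)^{-1}=\mathbf m_nT_n^-
\]
is a global basis of $\mathbb M_n'$, and the limit of the projectors is unchanged. The two end points of $I$ lie over $\Omega^-$, where $T_n^-\to1$. By the maximum principle, $\mathbb M_n'\to\mathbb M$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{The condition is sufficient}

\begin{proposition}\label{indec}
If $\tau$ is an indecomposable tame type for $K'$ of dimension $m$, then $\cI(\tau)\preceq\cI(\one_m)\preceq\cI(\tau)$.
\end{proposition}
\begin{proof}
We show that $\cI(\tau_1)\preceq\cI(\tau_2)$, in the notation of Section~\ref{wild}. Bundles of type $\cI(\tau_1)$ with given weights are parametrized by $\Phi\in\cF(e)$ and full flags in the $D_{\sigma'}$. Let $\mathrm{Gr}$ be the Grassmannian of subspaces of $D_{\sigma_0}$ of dimension $\dim U$. Consider
\[
Z(e)\times\cS\times\cX\to\cF(e)\times\mathrm{Gr},\qquad(\zeta,\Phi,X)\mapsto\big(\zeta\Phi\zeta^{-1},\ \zeta(1+X)U_*\big).
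\]
By Proposition~\ref{families}(1) and equivariance under $Z(e)$, there is a point $(1,\Phi,0)$ at which the image of the differential contains the tangent space of $\cF(e)$ and $\Hom(F,\ell)$. It also contains $\cX$. By \eqref{tangent}, the map is dominant.

By \S\ref{generic}, we may therefore assume that $\Phi\in\cS(E)$ and that the flag in $D_{\sigma_0}$ contains $(1+X)U_*$ for some $X\in\cX$. Propositions~\ref{unsplit} and~\ref{modify} finish the proof.
\end{proof}

Fix one $\vartheta$ in each $G_K$-conjugacy class, and an extension $\rho$ of it. Write $\cI_\vartheta$ for the resulting functor. Frobenius semisimplification does not change a type. So every type $\tau$ is a direct sum of types $\cI_\vartheta(\tau')$, with $\tau'$ tame and indecomposable. Put
\[
\tau^\circ=\bigoplus_\vartheta\cI_\vartheta(\one_{m_\vartheta}),\qquad m_\vartheta=\dim\Hom_{P_K}(\vartheta,\tau).
\]
Propositions~\ref{indec} and~\ref{sum} give $\tau\preceq\tau^\circ\preceq\tau$. The type $\tau^\circ$ depends only on $\tau|_{P_K}$. Hence, if $\tau|_{P_K}\simeq\tau_V|_{P_K}$, then $\tau_V\preceq\tau$. So $M(V)$ is a limit of bundles of type $\tau$ over a finite extension of $E$. By Lemma~\ref{etale}, $V$ is a limit of representations of type $\tau$.

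\subsection{The condition is necessary}

Let $V_n\to V$ with $V_n$ of type $\tau$. Since the type is fixed, there is a finite Galois extension $L/K$ over which $V$ and all the $V_n$ are semi-stable.

View the sequence as one representation over the Banach algebra of convergent sequences in $E$. By \cite[\S4.2]{BC}, after enlarging $L$, its $(\varphi,\Gamma)$-module over $L$ is free on some annulus $r_0\le|T|<1$, compatibly with specialization. Here $T$ is a variable for the Robba ring of $L$. So the modules of the $V_n$ and of $V$ have bases on this annulus in which the matrices of each $g\in\Gal(L(\mu_{p^\infty})/K)$ converge. So do the matrices of the infinitesimal action $\nabla$ of $\Gamma$.

By \cite[Th\'eor\`eme 3.6, Proposition 3.7]{Ber02}, a basis of $D_{\rm st}(V_n|_{G_L})$ is a horizontal basis of the $n$-th module, once $t^{-1}$ and $\log(\eps-1)$ are adjoined. At first this holds on an annulus depending on $n$. But the comparison matrix $Y$ satisfies $\varphi(Y)=\Phi_n^{-1}Y\Phi_n'$, where $\Phi_n$ is the Frobenius matrix of the module and $\Phi_n'$ is constant. Repeated use of this equation extends $Y^{\pm1}$ to an annulus independent of $n$.

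For $g\in P_K$, the reduction of $g(T)/T$ modulo $p$ is a one-unit. The image of $P_K$ in $\Gal(L(\mu_{p^\infty})/K)$ is topologically finitely generated. So we can choose $T_0\in E$, with $|T_0|$ close to $1$, and $r<1$ such that $P_K$ preserves the disc $|T/T_0-1|\le r$. We can also arrange that $t$ has no zero with $|T|=|T_0|$. On the open disc $|T/T_0-1|<1$, the function $t$ is then invertible and $\log(\eps-1)$ is analytic. Hence the horizontal sections of the $n$-th module on the disc form the representation $\tau|_{P_K}$. Those of the limit form $\tau_V|_{P_K}$.

Change all the bases by the matrix of a horizontal basis for $V$. The connection matrices of the $V_n$ then tend to $0$ on closed subdiscs. Pass to a subsequence and apply Lemma~\ref{small} with $e_n=e=0$. It gives horizontal bases for the $V_n$ which converge to the one for $V$ on $|T/T_0-1|\le r$. The matrices of each $g\in P_K$ in these bases are constant, and they converge. Taking traces gives $\operatorname{tr}\tau(g)=\operatorname{tr}\tau_V(g)$. So $\tau|_{P_K}\simeq\tau_V|_{P_K}$, and Theorem~\ref{main} is proved.

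\subsection{The corollaries}

Corollary~\ref{jordan} is the case in which both types are trivial on inertia. For Corollary~\ref{closure}, suppose first that the two types agree on $P_K$. Then each locus lies in the closure of the other.

Conversely, suppose that the closures are equal. The representation $V=\bigoplus_\vartheta(\mathrm{Ind}\,\rho)^{m_\vartheta}$ has finite image and type $\tau^\circ$. So it lies in the closure of the locus of type $\tau$, and hence in that of type $\tau'$. The argument for necessity applies unchanged to a convergent sequence with varying coefficient fields: use the Banach algebra of sequences converging to an element of $E$ whose $n$-th term lies in the $n$-th field. Thus $\tau'|_{P_K}\simeq\tau^\circ|_{P_K}\simeq\tau|_{P_K}$.

\end{document}
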